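\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Large linking systems of difference sets in groups of exponent four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a $2$-group whose Frattini subgroup is elementary abelian. For all $j$ in an
arithmetic progression, a linking system of difference sets is constructed in
$G=H\times\Z_2^j$ whose size is proportional to $|G|$. This determines the maximum size in
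these groups up to a factor depending only on $H$. The earlier constructions outside
elementary abelian groups have size less than $\sqrt{|G|}$.
\end{abstract}

\section{Introduction}

Davis, Martin and Polhill \cite{DMP} introduced linking systems of difference sets as a source
of Cameron's linked systems of symmetric designs \cite{C}. A collection $D_1,\ldots,D_\ell$ of
$(v,k,\lambda)$-difference sets in a group $G$ is a \emph{reduced linking system of size
$\ell$} if there are integers $\mu,\nu$ such that, for any distinct $i,j$,
\begin{equation}\label{eq:link}
D_iD_j^{(-1)}=\mu D_{i,j}+\nu(G-D_{i,j})
\end{equation}
holds in $\Z[G]$ for some $(v,k,\lambda)$-difference set $D_{i,j}$. Such a system gives a
linked system of symmetric designs with $\ell+1$ fibers, on each of which $G$ acts regularly.
Hence it gives a $Q$-antipodal association scheme with $3$ classes \cite{Dam}.

All groups below are finite, and all difference sets satisfy $2\leq k\leq v-2$. We write
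$\ell(G)$ for the largest size of a reduced linking system in $G$, and $\Phi(H)$ for the
Frattini subgroup of $H$.

Jedwab, Li and Simon \cite{JLS} single out two problems: which groups contain a linking
system, and how large can the system be? This paper concerns the second. If $G$ is a $2$-group
of order $v$, then $\ell(G)\leq v/2-1$ by a bound of Noda \cite{N}. Kerdock sets attain this
bound when $G$ is elementary abelian of square order \cite{CS}.

For other groups there is a wide gap. The construction in \cite{JLS}, which improves on
\cite{DMP}, uses a difference matrix of index one over a quotient of $G$ of order $\sqrt v$.
It therefore gives at most $\sqrt v-1$ difference sets, and it reaches this number in abelian
groups of exponent $4$. To our knowledge, no larger system was known in any group that is not
elementary abelian.

The aim of this paper is to close the gap, up to a constant factor, for a large class of groups.

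\begin{theorem}\label{thm:main}
Let $H$ be a non-trivial $2$-group such that $\Phi(H)$ is elementary abelian. Let $s$ be an
integer with $2^s\geq |H|\,|H:\Phi(H)|$, and let $d$ be a positive multiple of $s$. If
$G=H\times\Z_2^j$ has order $v=2^{2d}$, then
\[
\frac{v}{2^s}-1\leq \ell(G)\leq \frac v2-1 .
\]
\end{theorem}

The hypothesis holds for every abelian group of exponent $4$ and for every extraspecial
$2$-group, in particular for the dihedral group $D_8$ and the quaternion group $Q_8$. For
abelian groups the constant can be improved.

\begin{theorem}\label{thm:ab}
Let $r\geq1$, let $d$ be a positive multiple of $2r$, and let $G=\Z_4^r\times\Z_2^{2d-2r}$, of
order $v=2^{2d}$. Then
\[
(1-2^{-r})\frac{v}{4^r}-1\leq \ell(G)\leq \frac v2-1 .
\]
\end{theorem}

These theorems settle the order of magnitude of $\ell(G)$ for the stated groups. They do not
give its exact value, and they do not cover $\Z_4^d$ or groups of exponent greater than $4$.

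The proofs produce mutually unbiased bases of $\R^v$ that are regular orbits of $G$. The
relation between such bases and linked systems is well known, see \cite{Ko}. The basis vectors
are supported on the hyperplanes of an affine geometry over $\F_q$, with one parallel class
for each basis. For an affine plane this is the Latin square construction of Wocjan and Beth
\cite{WB}. In higher dimension the signs come from the quadratic forms of a Kerdock set over
$\F_q$ \cite{Ke,Ka}. Taking $q>2$ costs a constant factor in the number of bases. In return,
the vectors stay unbiased when they are multiplied by an arbitrary sign function of one
$\F_q$-coordinate. We use this freedom to make $H$ act.

The paper is arranged as follows. Section~2 collects facts on difference sets and quadratic
forms. Section~3 relates linking systems to unbiased orbits and proves the upper bound.
Section~4 introduces the vectors supported on hyperplanes. Section~5 constructs the sign
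functions needed for a general $H$, and Section~6 proves the two lower bounds.

\section{Preliminaries}

\subsection{Difference sets}
We identify a subset of $G$ with the sum of its elements in $\R[G]$. For
$h=\sum_\gamma h(\gamma)\gamma$, put $h^{(-1)}=\sum_\gamma h(\gamma)\gamma^{-1}$, and call
$\sum_\gamma h(\gamma)$ the \emph{sum} of $h$. A $k$-subset $D$ of a group $G$ of order $v$ is
a \emph{$(v,k,\lambda)$-difference set} if $DD^{(-1)}=(k-\lambda)+\lambda G$.

Let $v=4n^2$, let $D\subseteq G$ and put $h=G-2D$. Expanding $hh^{(-1)}$ shows that $D$ is a
$(4n^2,2n^2-n,n^2-n)$-difference set if and only if $h$ has sum $2n$ and $hh^{(-1)}=v$.

\begin{proposition}[Mann \cite{Ma}]\label{prop:mann}
If a symmetric $2$-$(v,k,\lambda)$ design has $2\leq k\leq v-2$ and $v$ is a power of $2$, then
$(v,k,\lambda)=(4n^2,2n^2\pm n,n^2\pm n)$ for some $n\geq2$.
\end{proposition}

\subsection{Quadratic forms}
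Let $q$ be a power of $2$, let $K=\F_q$, and put $\psi(z)=(-1)^{\mathrm{tr}(z)}$, where
$\mathrm{tr}$ is the trace from $K$ to $\F_2$. Every additive character of $K$ has the form
$z\mapsto\psi(z_0z)$ for a unique $z_0\in K$. The \emph{polar form} of a quadratic form $P$
over $K$ is the alternating bilinear form $P(x+y)+P(x)+P(y)$.

The next lemma is a case of a known way of modifying bent functions, see \cite{Me,T}. We
include the proof.

\begin{lemma}\label{lem:gauss}
Let $U$ be a finite vector space over $K$, and let $P$ be a quadratic form on $U$ with
non-degenerate polar form $B$. Let $\alpha:U\to K$ be $K$-linear, let $\chi$ be an additive
character of $U$, and let $\varphi:K\to\{\pm1\}$ be any function. Then
\[
\sum_{x\in U}\psi(P(x))\,\chi(x)\,\varphi(\alpha(x))=\pm\sqrt{|U|}.
\]
\end{lemma}
\begin{proof}
Put $S=\sum_{x}\psi(P(x))\chi(x)$. Since $B$ is non-degenerate,
\[
S^2=\sum_{y\in U}\psi(P(y))\chi(y)\sum_{x\in U}\psi(B(x,y))=|U|.
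\]
For $z\in K$, let $S_z$ be the part of the sum $S$ in which $\alpha(x)=z$. Choose $e\in U$
with $\alpha(x)=B(x,e)$ for all $x$. Then $\alpha(e)=0$, so the substitution $x\mapsto x+ce$
gives
\[
S_z=\psi(cz)\,\psi(c^2P(e))\,\chi(ce)\,S_z\qquad(c\in K).
\]
The map $c\mapsto\psi(c^2P(e))\chi(ce)$ is an additive character of $K$, say
$c\mapsto\psi(cz_0)$. Hence $S_z=0$ for $z\neq z_0$, and $S_{z_0}=S$. The required sum equals
$\varphi(z_0)S$.
\end{proof}

From now on $m$ is an odd positive integer, $F=\F_{q^m}$, and $T:F\to K$ is the trace. Since
$m$ is odd, $T(y)=y$ for $y\in K$. Put $F_0=\ker T$. Then $F=K\oplus F_0$ is an orthogonal
decomposition for the non-degenerate form $T(xy)$, so this form is non-degenerate on $F_0$.
Define a quadratic form over $K$ by
\[
R(x)=\sum_{i=1}^{(m-1)/2}T(x^{1+q^i})\qquad(x\in F).
\]
Since $T(x^{q^i}y)=T(xy^{q^{m-i}})$, its polar form is
\begin{equation}\label{eq:polar}
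R(x+y)+R(x)+R(y)=\sum_{i=1}^{m-1}T(xy^{q^i})=T(x)T(y)+T(xy).
\end{equation}

\begin{lemma}\label{lem:nondeg}
Let $a,b\in F$ be distinct. The quadratic form $R(ax)+R(bx)$ has non-degenerate polar form on
the hyperplane $U_{a,b}=\{x\in F\mid T((a+b)x)=0\}$.
\end{lemma}
\begin{proof}
On $U_{a,b}$ we have $T(ax)=T(bx)$. By \eqref{eq:polar} the polar form there is
$T((a+b)^2xy)$. Multiplication by $a+b$ carries it to the form $T(xy)$ on $F_0$.
\end{proof}

\section{Linking systems and mutually unbiased bases}

Two orthonormal bases of $\R^v$ are \emph{unbiased} if all inner products between them are
$\pm1/\sqrt v$. In this section $G$ is a $2$-group of order $v=4n^2$ with $n\geq2$.

\begin{proposition}\label{prop:orbit}
Let $\gamma\mapsto M_\gamma$ be an orthogonal representation of $G$ on $\R^v$. Let
$u_0,\ldots,u_\ell$ be unit vectors such that
\begin{enumerate}
\item $\langle u_a,M_\gamma u_a\rangle=0$ for all $a$ and all $\gamma\neq1$, and
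\item $\langle u_a,M_\gamma u_b\rangle=\pm1/\sqrt v$ for all distinct $a,b$ and all $\gamma$.
\end{enumerate}
Then $G$ contains a reduced linking system of size $\ell$.
\end{proposition}
\begin{proof}
For distinct $a,b$ put $h_{a,b}=2n\sum_\gamma\langle u_a,M_\gamma u_b\rangle\gamma$. Its
coefficients are $\pm1$, and $h_{b,a}=h_{a,b}^{(-1)}$. By (i) the orbit of $u_b$ is an
orthonormal basis, so
\[
\langle u_a,M_\gamma u_c\rangle=\sum_{\delta\in G}
\langle u_a,M_\delta u_b\rangle\langle u_b,M_{\delta^{-1}\gamma}u_c\rangle .
\]
Therefore
\begin{equation}\label{eq:h}
h_{a,b}h_{b,a}=v,\qquad h_{a,b}h_{b,c}=2n\,h_{a,c},
\end{equation}
where different letters denote different indices. In particular each $h_{a,b}$ has sum
$\pm2n$. Replacing some $u_a$ by $-u_a$, we may assume that every $h_{a,0}$ has sum $2n$. By
\eqref{eq:h}, so does every $h_{a,b}$.

Write $h_{a,b}=G-2D_{a,b}$. Then $D_{a,b}$ is a $(4n^2,2n^2-n,n^2-n)$-difference set. For
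distinct non-zero $a,b$, the equation $h_{a,0}h_{0,b}=2n\,h_{a,b}$ becomes
\[
D_{a,0}D_{b,0}^{(-1)}=\Bigl(n^2-\frac{3n}2\Bigr)D_{a,b}+\Bigl(n^2-\frac n2\Bigr)(G-D_{a,b}).
\]
Thus $D_{1,0},\ldots,D_{\ell,0}$ satisfy \eqref{eq:link}.
\end{proof}

The upper bound in Theorems~\ref{thm:main} and~\ref{thm:ab} is known \cite{N}. For
completeness we derive it by the usual dimension count for unbiased bases.

\begin{proposition}\label{prop:upper}
$\ell(G)\leq v/2-1$.
\end{proposition}
\begin{proof}
Let $D_1,\ldots,D_\ell$ satisfy \eqref{eq:link}. By Proposition~\ref{prop:mann}, there is one
choice of sign for which all the elements $h_i=\pm(G-2D_i)$ and $h_{i,j}=\pm(G-2D_{i,j})$ have
sum $2n$. Each of them satisfies $hh^{(-1)}=h^{(-1)}h=v$.

For $i\neq j$ put $z=h_ih_j^{(-1)}=(v-4k)G+4D_iD_j^{(-1)}$. By \eqref{eq:link},
$z=\alpha h_{i,j}+\beta G$ for some $\alpha,\beta$. Since $zz^{(-1)}=v^2$ and $z$ has sum $v$,
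the pair $(\alpha,\beta)$ is $(2n,0)$ or $(-2n,2)$. The coefficients of $z$ are multiples of
$4$ and $n$ is even, which excludes the second case. So $z=2n\,h_{i,j}$.

Let $A_i$ be the matrix of $h_i/(2n)$ in the regular representation. The rows of
$I,A_1,\ldots,A_\ell$ form $\ell+1$ mutually unbiased bases, and every row has sum $1$. As $e$
runs through one basis, the matrices $e^\top e-I/v$ span a space of dimension $v-1$. These
$\ell+1$ spaces are pairwise orthogonal for the trace inner product. They are also orthogonal
to $J-I$, where $J$ is the all-ones matrix. All these matrices are symmetric of trace zero, so
\[
(\ell+1)(v-1)+1\leq \frac{(v+2)(v-1)}2 .
\]
Hence $\ell+1\leq v/2$.
\end{proof}

\section{Unbiased vectors supported on hyperplanes}

Let $V=F\times K$ and $v=|V|=q^{m+1}$. For $a\in F$, consider the hyperplane
$V_a=\{(x,T(ax))\mid x\in F\}$ of $V$, and define a unit vector $u_a\in\R^V$ by
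\[
u_a(x,t)=\begin{cases}
q^{-m/2}\,\psi(R(ax)) & \text{if } (x,t)\in V_a,\\
0 & \text{otherwise}.
\end{cases}
\]
Let $\mathcal M$ be the set of all operators on $\R^V$ of the form
\begin{equation}\label{eq:M}
(Mf)(x,t)=\varphi(T(x))\,\chi(x,t)\,f(x+p,t+c),
\end{equation}
where $\varphi:K\to\{\pm1\}$ is arbitrary, $\chi$ is an additive character of $V$, and
$(p,c)\in V$. This set is closed under composition, so it is a group of signed permutation
matrices. We call $(p,c)$ the \emph{translation part} of $M$.

\begin{proposition}\label{prop:unb}
For any distinct $a,b\in F$ and any $M\in\mathcal M$, we have
$\langle u_a,Mu_b\rangle=\pm1/\sqrt v$.
\end{proposition}
\begin{proof}
For $M$ as in \eqref{eq:M} and any $a,b\in F$,
\begin{equation}\label{eq:ip}
\langle u_a,Mu_b\rangle
=q^{-m}\sum_{x}\psi\bigl(R(ax)+R(bx+bp)\bigr)\,\chi(x,T(ax))\,\varphi(T(x)),
\end{equation}
where $x$ runs through the solutions of $T((a+b)x)=c+T(bp)$.

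If $a\neq b$, these solutions form a coset $x_1+U_{a,b}$. Put $x=x_1+z$. The argument of $\psi$
becomes the sum of $R(az)+R(bz)$, a linear function of $z$ and a constant. The factor
$\chi(x,T(ax))$ is, up to sign, a character of $z$. The last factor is a sign function of
$T(z)$. By Lemmas~\ref{lem:gauss} and~\ref{lem:nondeg} the sum equals $\pm q^{(m-1)/2}$, and
the claim follows.
\end{proof}

Thus condition (ii) of Proposition~\ref{prop:orbit} holds for every representation with values
in $\mathcal M$. It remains to find such representations that satisfy condition (i).

\section{Construction of sign functions}

The last factor of the group $Y$ in the following proof attaches different characters to
different cosets, as in McFarland's construction of difference sets \cite{Mc}.

\begin{lemma}\label{lem:sign}
Let $H$ and $s$ be as in Theorem~\ref{thm:main}, and let $q=2^s$. There exist a group
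$\Gamma\cong H\times\Z_2^i$ of order $q$, a homomorphism $\pi:\Gamma\to(K,+)$, and functions
$\varphi_g:K\to\{\pm1\}$ $(g\in\Gamma)$ such that
\begin{enumerate}
\item $\varphi_{gg'}(y)=\varphi_g(y)\,\varphi_{g'}(y+\pi(g))$ for all $g,g'\in\Gamma$ and
$y\in K$, and
\item $\sum_{y\in K}\varphi_g(y)=0$ for all $g\neq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $E_0$ be elementary abelian of order $q/(|H|\,|H:\Phi(H)|)$. Put $H_1=H\times E_0$,
$N=\Phi(H)\times E_0$ and $A=H_1/N$. Both $N$ and $A$ are elementary abelian. We write $A$
additively and denote by $\bar h$ the image in $A$ of $h\in H_1$.

Choose coset representatives $t_\sigma\in H_1$ $(\sigma\in A)$, and put
$\kappa(h,\sigma)=t_\sigma\,h\,t_{\sigma+\bar h}^{-1}\in N$. Then
\begin{equation}\label{eq:kappa}
\kappa(hh',\sigma)=\kappa(h,\sigma)\,\kappa(h',\sigma+\bar h).
\end{equation}
Let $\widehat N$ and $\widehat A$ be the character groups of $N$ and $A$, and set
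\[
\Gamma=H_1\times\widehat A,\qquad Y=A\times\widehat N\times\widehat A .
\]
Both groups have order $q$. As $Y$ is elementary abelian, we may identify it with $(K,+)$. For
$g=(h,\eta)\in\Gamma$ and $y=(\sigma,\theta,\xi)\in Y$, define
\[
\pi(g)=(\bar h,1,\eta),\qquad \varepsilon(y)=\xi(\sigma),\qquad
\varphi_g(y)=\theta(\kappa(h,\sigma))\cdot\varepsilon(y)\,\varepsilon(y+\pi(g)).
\]
The factor $\theta(\kappa(h,\sigma))$ satisfies (i) by \eqref{eq:kappa}, and the factor
$\varepsilon(y)\varepsilon(y+\pi(g))$ satisfies (i) because $\varepsilon^2=1$. This proves (i).

Next, $\varepsilon(y)\varepsilon(y+\pi(g))=\xi(\bar h)\,\eta(\sigma+\bar h)$, so
\[
\sum_{y}\varphi_g(y)=\Bigl(\sum_{\xi\in\widehat A}\xi(\bar h)\Bigr)
\sum_{\sigma\in A}\eta(\sigma+\bar h)\sum_{\theta\in\widehat N}\theta(\kappa(h,\sigma)).
\]
Suppose that this is non-zero. The sum over $\xi$ forces $\bar h=0$. Then $\kappa(h,\sigma)$ is
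conjugate to $h$, so the sum over $\theta$ forces $h=1$. Finally the sum over $\sigma$ forces
$\eta=1$. This proves (ii).
\end{proof}

\section{Construction of linking systems}

\subsection{Groups with elementary abelian Frattini subgroup}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $q=2^s$ and $m=2d/s-1$, which is odd. With $\Gamma$ as in Lemma~\ref{lem:sign}, the group
$\Gamma\times F_0\times K$ has order $q^{m+1}=2^{2d}$, and we identify it with $G$. For
$\gamma=(g,w,c)\in G$ define $M_\gamma\in\mathcal M$ by
\[
(M_\gamma f)(x,t)=\varphi_g(T(x))\,\psi(T(wx))\,f(x+\pi(g),t+c).
\]
For $p\in K$ and $w\in F_0$ we have $T(x+p)=T(x)+p$ and $T(wp)=0$. Together with
Lemma~\ref{lem:sign}(i), this shows that $\gamma\mapsto M_\gamma$ is a representation of $G$.

Let $a\in F$, and suppose that $\langle u_a,M_\gamma u_a\rangle\neq0$. Put $p=\pi(g)$. The sum
in \eqref{eq:ip} with $b=a$ is non-empty, so $c=pT(a)$ and $x$ runs through $F$. Put
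$a'=a^2+T(a)a$. Then $a'\in F_0$, because $T(a^2)=T(a)^2$. By \eqref{eq:polar},
\[
R(ax)+R(ax+ap)=R(ap)+T(pa'x).
\]
Write $x=y+x_0$ with $y\in K$ and $x_0\in F_0$. Since $w+pa'\in F_0$, we obtain
\[
\langle u_a,M_\gamma u_a\rangle=q^{-m}\psi(R(ap))
\Bigl(\sum_{y\in K}\varphi_g(y)\Bigr)
\Bigl(\sum_{x_0\in F_0}\psi\bigl(T((w+pa')x_0)\bigr)\Bigr).
\]
By Lemma~\ref{lem:sign}(ii) we have $g=1$, so $p=0$ and $c=0$. As the trace form is
non-degenerate on $F_0$, also $w=0$. Hence $\gamma$ is the identity.

By this and Proposition~\ref{prop:unb}, the $q^m=v/2^s$ vectors $u_a$ satisfy both conditions
of Proposition~\ref{prop:orbit}. This gives the lower bound, and
Proposition~\ref{prop:upper} gives the upper bound.
\end{proof}

The divisibility condition on $d$ excludes few orders, in the following sense.

\begin{corollary}
Let $H$ be as in Theorem~\ref{thm:main} and let $\epsilon>0$. There is a constant $C>0$ such
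that, for all $d$ outside a set of density less than $\epsilon$, the group $G=H\times\Z_2^j$ of
order $2^{2d}$ satisfies $\ell(G)\geq|G|/C-1$.
\end{corollary}
\begin{proof}
Let $2^{s_0}=|H|\,|H:\Phi(H)|$. The integers with no prime divisor in $[s_0,s_1]$ have density
$\prod(1-1/p)$, the product being over the primes in that interval. This is less than
$\epsilon$ for large $s_1$. For all other $d$, Theorem~\ref{thm:main} gives the claim with
$C=2^{s_1}$.
\end{proof}

\subsection{Abelian groups}

Here we let the elements of order $4$ move the hyperplanes $V_a$. This permits a smaller field
$K$, at the price of discarding some of the vectors $u_a$.

\begin{proof}[Proof of Theorem~\ref{thm:ab}]
Take $q=4^r$ and $m=d/r-1$, which is odd. Let $K_0=\F_{2^r}$, and let $T_0:K\to K_0$ be the
trace. It is $K_0$-linear and onto, with kernel $K_0$. Choose a basis $e_1,\ldots,e_r$ of $K_0$
over $\F_2$, and elements $c_i\in K$ with $T_0(c_i)=e_i$. Then the $e_i$ and $c_i$ form a basis
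of $K$ over $\F_2$. Define $\F_2$-linear maps $\sigma_i,\tau_i:F\to\F_2$ by
\[
T(x)=\sum_{i=1}^r\bigl(\sigma_i(x)e_i+\tau_i(x)c_i\bigr).
\]

Let $S=\{(T_0(c),c)\mid c\in K\}$. This is a subgroup of $V$ of order $q$, with basis
$(e_i,c_i)$, $(0,e_i)$ $(1\leq i\leq r)$. Let $E$ be the group of the $q^m$ characters of $V$
that are trivial on $S$, acting on $\R^V$ by multiplication. Define
$X_i,Y_i\in\mathcal M$ by
\[
(X_if)(x,t)=(-1)^{\sigma_i(x)\tau_i(x)}f(x+e_i,t+c_i),\qquad (Y_if)(x,t)=f(x,t+e_i),
\]
and let $G_1$ be the subgroup of $\mathcal M$ generated by $E$ and all $X_i,Y_i$.

We first identify $G_1$. Adding $e_i$ to $x$ changes $\sigma_i(x)$ and fixes all the other
$\sigma_j(x)$ and all $\tau_j(x)$. The translation parts of the generators lie in $S$. It
follows that $G_1$ is abelian, that $Y_i^2=1$, and that $X_i^2$ is multiplication by
$(-1)^{\tau_i(x)}$. These $r$ characters are independent and belong to $E$. So the translation
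part maps $G_1$ onto $S$ with kernel $E$, and $|G_1|=q^{m+1}=2^{2d}$. The squares in $G_1$ form
an elementary abelian group of order $2^r$. Therefore $G_1\cong\Z_4^r\times\Z_2^{2d-2r}$.

Now let $a\in F$ satisfy $T_0(T(a))\neq1$. If $(T_0(c),c)\in V_a$, then $c=T_0(c)T(a)$.
Applying $T_0$ gives $T_0(c)=0$, and hence $c=0$. Thus $V=S\oplus V_a$.

An element of $G_1\setminus E$ therefore moves the support of $u_a$ to a different coset of
$V_a$. A non-trivial character in $E$ is non-trivial on $V_a$, where $u_a^2$ is constant. In
both cases the image of $u_a$ is orthogonal to $u_a$.

There are $(1-2^{-r})q^m=(1-2^{-r})v/4^r$ such elements $a$. The theorem now follows from
Propositions~\ref{prop:orbit}, \ref{prop:upper} and~\ref{prop:unb}.
\end{proof}

\begin{remark}
Both constructions are explicit. In each case the vector $u_0$ belonging to $0\in F$ is among
those used. For every other admissible $a$, the difference set $D_{a,0}$ is the smaller of the
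two sets on which $\gamma\mapsto\langle u_a,M_\gamma u_0\rangle$ is constant.
\end{remark}

Table~\ref{tab} compares the new lower bounds with $\sqrt v-1$, the limit of the difference
matrix construction, and with the upper bound.

\begin{table}[ht]
\centering
\caption{Bounds on $\ell(G)$ for some groups of order $v$}\label{tab}
\medskip
\begin{tabular}{c|c|r|r|r|c}
\hline
$G$ & $v$ & $\sqrt v-1$ & Lower bound & Upper bound & Theorem\\
\hline
$\Z_4\times\Z_2^{6}$ & $2^{8}$ & 15 & 31 & 127 & \ref{thm:ab}\\
$\Z_4\times\Z_2^{10}$ & $2^{12}$ & 63 & 511 & 2047 & \ref{thm:ab}\\
$\Z_4\times\Z_2^{14}$ & $2^{16}$ & 255 & 8191 & 32767 & \ref{thm:ab}\\
$\Z_4^2\times\Z_2^{12}$ & $2^{16}$ & 255 & 3071 & 32767 & \ref{thm:ab}\\
$\Z_4\times\Z_2^{16}$ & $2^{18}$ & 511 & 32767 & 131071 & \ref{thm:main}\\
$D_8\times\Z_2^{17}$, $Q_8\times\Z_2^{17}$ & $2^{20}$ & 1023 & 32767 & 524287 & \ref{thm:main}\\
$\Z_4^3\times\Z_2^{18}$ & $2^{24}$ & 4095 & 229375 & 8388607 & \ref{thm:ab}\\
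\hline
\end{tabular}
\end{table}

The diagonal matrices in $\mathcal M$ form an elementary abelian normal subgroup with
elementary abelian quotient. So every subgroup of $\mathcal M$ has an elementary abelian
Frattini subgroup, and the hypothesis on $H$ cannot be weakened by this method. This leaves the
following question.

\begin{problem}
Let $H$ be an arbitrary $2$-group. Is there a constant $c>0$ such that
$\ell(H\times\Z_2^j)\geq c\,2^j$ for infinitely many $j$?
\end{problem}

\end{document}
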